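# The smallest eigenvalues of random Sobolev kernel matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how ill-conditioned a kernel matrix is when its nodes are drawn at random. Let $K$ be a Sobolev kernel of smoothness $\nu$ on $\mathbb R^d$, such as the Matérn kernel, and form its matrix on $n$ independent points with a bounded density. The classical estimate through the separation distance bounds the smallest eigenvalue below by a multiple of $n^{-4\nu/d}$. We show that for $d\ge2$ and $\nu>1$ the true order is $n^{-2(\nu+1)/d}$. More precisely, we count the eigenvalues below $t_nn^{-2\nu/d}$, where $t_n\to0$. If $nt_n^{d/2}\to\infty$, the count obeys a law of large numbers. If $nt_n^{d/2}$ has a positive finite limit, the count is asymptotically Poisson, and this yields a Fréchet law for the condition number. If $nt_n^{d/2}\to0$, we find the exact rate at which such eigenvalues disappear. We also determine the order of the smallest eigenvalue for all remaining $d$ and $\nu$.

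*Keywords:* kernel matrix, Matérn kernel, condition number, Poisson limit theorem.

## 1. Introduction

This paper concerns the lower edge of the spectrum of the kernel matrix
$$\mathbf K_n=\big(K(X_i-X_j)\big)_{i,j\le n}.$$
This matrix must be inverted in radial basis function interpolation [21], in kriging [19], and in kernel regression without a ridge [5]. Its smallest eigenvalue measures the stability of these methods.

An example shows what is at issue. Take the Matérn kernel with $\nu=5/2$ and $n$ uniform points in the unit square. The two closest points are at distance about $n^{-1}$. A whole grid with this spacing has smallest eigenvalue of order $n^{-5}$, whereas the two points alone produce an eigenvalue of order $n^{-2}$. Neither value is correct for the sample. Regard $K$ as the covariance of a random field. The close pair measures a directional derivative of the field. The neighbouring points, at distance about $n^{-1/2}$, predict that derivative with an error variance of order $n^{-3/2}$. This suggests the order $n^{-2}n^{-3/2}=n^{-7/2}$. The main work is to prove that no larger or more degenerate cluster gives a smaller eigenvalue.

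**Definition 1.1.** Let $\nu>0$ and $s=\nu+d/2$. A *Sobolev kernel of smoothness $\nu$* is a function $K(x)=\int e^{ix\cdot\omega}g(\omega)\,d\omega$, where $g$ is even and, for positive constants $c_1,c_2,g_\infty$,
$$c_1(1+|\omega|^2)^{-s}\le g(\omega)\le c_2(1+|\omega|^2)^{-s},\qquad \lim_{|\omega|\to\infty}|\omega|^{2s}g(\omega)=g_\infty .$$

The Matérn kernel is the case $g(\omega)=g_\infty(1+|\omega|^2)^{-s}$.

The stability theory of these matrices goes back to Ball [2], Narcowich and Ward [12], and Schaback [18]. It gives $\lambda_{\min}\ge cq^{2\nu}$, where $q\le1$ is the least distance between two nodes; see [21, Chapter 12] and the refinements in [7, 22]. This is sharp for grids. Separation estimates are also the usual tool for random data, as in [10, 15]. For independent points $q$ has order $n^{-2/d}$, so the resulting lower bound is $n^{-4\nu/d}$.

In the other direction, any $n$ points in a bounded region give $\lambda_{\min}\le Cn^{-2\nu/d}$ (see [17, 1]), and for $\nu>1$ the closest pair gives the upper bound $n^{-4/d}$. These estimates leave a polynomial gap for every $\nu>1$. Eigenvalues in the bulk are bounded in [4, 9], and a fixed number of coalescing nodes is analysed in [3]. Cheng et al. [5] determine the smallest eigenvalue in a surrogate model with independent features, and observe that actual kernels behave differently. To our knowledge the order for actual kernels has remained open.

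We close this gap. Let $\lambda_{1,n}\le\dots\le\lambda_{n,n}$ be the eigenvalues of $\mathbf K_n$, and put
$$N_n(t)=\#\{j:\lambda_{j,n}\le t\,n^{-2\nu/d}\}.$$
Suppose that $d\ge2$, $\nu>1$ and $t_n\to0$. The behaviour of $N_n(t_n)$ is decided by $\mu_n=nt_n^{d/2}$, and there are three cases:
$$(i)\ \mu_n\to\infty,\qquad (ii)\ \mu_n\to c\in(0,\infty),\qquad (iii)\ \mu_n\to0 .$$

In case (i), the *divergence regime*, $N_n(t_n)/\mu_n$ tends to a constant $\gamma$ (Theorem 3.2). Thus the exponent at the lower edge of the spectrum is $d/2$, whatever the smoothness.

In case (ii), the *Poisson regime*, the smallest eigenvalues converge to a Poisson process after multiplication by $n^{2(\nu+1)/d}$ (Theorem 3.1).

In case (iii), the *vanishing regime*, an eigenvalue below the threshold is present with probability asymptotic to $\gamma\mu_n$ (Theorem 3.3).

All three results come from bounding $N_n(t)$ above and below by counts of close pairs. Bounding a global count by the number of smallest clusters, with an error due to larger ones, is standard for sparse geometric graphs and complexes; see [16, Chapter 3] and [14, Lemma 4.1]. The same three regimes occur for persistence diagrams in [14]. Here, however, the clusters do not decouple. Each pair interacts with its surroundings, and these enter the constant $\gamma$. We handle this by Dirichlet–Neumann bracketing and by a diagonal bound on $\mathbf K_n^{-1}$. The latter uses localized Lagrange functions, a device also used for clustered Fourier matrices [11], together with Stone's cone argument [20].

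One practical consequence is that random sampling multiplies the condition number by a factor of order $n^{2/d}$ relative to a grid, however smooth the kernel is. The separation bound allows a factor $n^{2\nu/d}$.

Section 2 gives a variational description of $\mathbf K_n^{-1}$ and defines $\gamma$. The results are stated in Section 3 and proved in Section 4. Three technical lemmas are collected in the Appendix.

Two comments on scope are in order. The density of the points is assumed only to be bounded. The limit laws are proved for $d\ge2$ and $\nu>1$; in the other cases we obtain the exact order (Theorem 3.4) but no limit law.

## 2. Setup

Let $X_1,X_2,\dots$ be independent with a bounded density $f$ on $\mathbb R^d$. Write $B_R$ for the open ball of radius $R$ about the origin. The letter $C$ denotes constants independent of $n$ and $t$. Put
$$\hat u(\omega)=(2\pi)^{-d}\int u(x)e^{-ix\cdot\omega}dx,\qquad |u|_\sigma^2=\int|\omega|^{2\sigma}|\hat u(\omega)|^2d\omega .$$

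Set $h=n^{-1/d}$ and $Y_i=X_i/h$. The density of $Y_i$ is at most $\|f\|_\infty/n$. The matrix $A_n=h^{-2\nu}\mathbf K_n$ is the kernel matrix on the nodes $Y_i$ for the spectral density $g_h(\omega)=h^{-2s}g(\omega/h)$. The corresponding reproducing kernel Hilbert space is $H^s(\mathbb R^d)$, with norm $\|u\|_h^2=\int|\hat u|^2/g_h$. Hence $Q_n=A_n^{-1}$ satisfies
$$v^{\mathsf T}Q_nv=\min\{\|u\|_h^2:\ u(Y_i)=v_i\text{ for all }i\}.\tag{2.1}$$
Note that $N_n(t)$ is the number of eigenvalues of $Q_n$ that are at least $1/t$.

Fix an integer $m>s$, and let $\Delta_z^m$ be the $m$th forward difference with step $z$. By Plancherel's theorem there is $\kappa>0$ such that
$$|u|_s^2=\kappa\iint|\Delta_z^mu(x)|^2\,|z|^{-d-2s}\,dx\,dz.\tag{2.2}$$
We use (2.2) to define $|u|_s$ for $u\in H^s_{\rm loc}$. For a ball $B$, define $|u|_{s,B}$ by restricting the integral to $x,\,x+mz\in B$.

We shall use two standard facts. First, $\|u\|_{L^2(B)}+|u|_{s,B}$ is an equivalent norm on $H^s(B)$ [8]. Second, $H^s(B)$ embeds compactly in $C(\bar B)$, and in $C^1(\bar B)$ if $\nu>1$.

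If $u$ is supported in a ball of radius $R$, the range $|z|>2R$ in (2.2) gives
$$\|u\|_{L^2}^2\le CR^{2s}|u|_s^2.\tag{2.3}$$
Definition 1.1 implies that, for every $\varepsilon>0$,
$$\|u\|_h^2\le(1+\varepsilon)g_\infty^{-1}|u|_s^2+C_\varepsilon h^{2s}\|u\|_{L^2}^2.\tag{2.4}$$
Conversely, for fixed $\varepsilon$ and $R$ and all small $h$,
$$\kappa\int_{|z|\le2R}\int|\Delta_z^mu(x)|^2|z|^{-d-2s}dx\,dz\le(1+\varepsilon)g_\infty\|u\|_h^2.\tag{2.5}$$
Indeed, the left side is at most $\int\min\{|\omega|^{2s},C_R|\omega|^{2m}\}|\hat u|^2$. For a large constant $\omega_0$ and $|\omega|\ge\omega_0h$, we have $|\omega|^{2s}g_h\le(1+\varepsilon)g_\infty$. For $|\omega|<\omega_0h$, we have $|\omega|^{2m}g_h\le Ch^{2m-2s}\to0$.

Finally, suppose $\nu>1$. For a unit vector $\theta$ and a locally finite set $\xi\not\ni0$, define
$$\mathcal E(\theta,\xi)=\inf\big\{|u|_s^2:\ u\in H^s\text{ has compact support},\ u=0\text{ on }\xi\cup\{0\},\ \partial_\theta u(0)=1\big\}.$$
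This is the least energy needed to create a unit slope at the origin while staying pinned at the nodes. It is finite.

Let $\Pi_\lambda$ be a Poisson process of intensity $\lambda$. By rotation and scaling, $\mathcal E(\theta,\Pi_\lambda)$ has the law of $\lambda^{2(\nu-1)/d}\mathcal E(e_1,\Pi_1)$. The constant in our limit theorems is
$$\gamma=\frac{|B_1|}2\Big(\frac2{g_\infty}\Big)^{d/2}\,\mathbb E\big[\mathcal E(e_1,\Pi_1)^{d/2}\big]\int f(x)^{\nu+1}dx .$$
Proposition 4.4 shows that $0<\gamma<\infty$ when $d\ge2$.

## 3. Main results

In Sections 3.1–3.3 we assume $d\ge2$ and $\nu>1$.

### 3.1. Poisson regime

Let $\Lambda>0$ be the largest eigenvalue of the integral operator with kernel $K(x-y)$ on $L^2(f\,dx)$.

**Theorem 3.1.** *The point process $\sum_j\delta_{n^{2(\nu+1)/d}\lambda_{j,n}}$ converges in distribution, in the vague topology on $[0,\infty)$, to a Poisson process with mean $\gamma x^{d/2}$ on $[0,x]$. In particular, for $x>0$,*
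$$\mathbb P\big(n^{2(\nu+1)/d}\lambda_{1,n}>x\big)\to e^{-\gamma x^{d/2}},\qquad 
\mathbb P\Big(\frac{\lambda_{n,n}}{\lambda_{1,n}}\le x\,n^{1+2(\nu+1)/d}\Big)\to e^{-\gamma(\Lambda/x)^{d/2}} .$$

### 3.2. Divergence regime

The next result places no restriction on how slowly $t_n$ tends to zero.

**Theorem 3.2.** *If $t_n\to0$ and $\mu_n\to\infty$, then $N_n(t_n)/\mu_n\to\gamma$ in $L^1$.*

### 3.3. Vanishing regime

This regime describes the upper tail of $\|\mathbf K_n^{-1}\|$.

**Theorem 3.3.** *If $\mu_n\to0$, then*
$$\mathbb P(N_n(t_n)=1)\sim\gamma\mu_n,\qquad \mathbb P(N_n(t_n)\ge2)=o(\mu_n).$$
*Moreover, $\mathbb P(\lambda_{1,n}\le x\,n^{-2(\nu+1)/d})\le Cx^{d/2}$ for all $n$ and all $x>0$.*

### 3.4. The order for all $d$ and $\nu$

Define
$$\ell_n=\begin{cases}
n^{-4\nu/d},&\nu<1,\\
n^{-4/d}\log n,&\nu=1,\\
n^{-2(\nu+1)/d},&\nu>1,\ d\ge2,\\
n^{-2(\nu+1)}(\log n)^{2-2\lfloor\nu\rfloor},&\nu>1,\ d=1,\ \nu\notin\mathbb N,\\
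n^{-2(\nu+1)}(\log n)^{3-2\nu},&\nu>1,\ d=1,\ \nu\in\mathbb N .
\end{cases}$$

**Theorem 3.4.** *Let $d\ge1$ and $\nu>0$. Take any positive definite kernel, stationary or not, whose reproducing kernel Hilbert space is $H^s(\mathbb R^d)$ with an equivalent norm. Suppose that $f$ is bounded, and is bounded away from zero on some ball. Then $\lambda_{1,n}/\ell_n$ and its reciprocal are tight.*

The first line of the formula agrees with the classical bound. Theorem 3.4 shows that this bound has the right order precisely when $\nu<1$.

## 4. Proof

We begin with the diagonal bound on $Q_n$. Place a given node at the origin, and list the other nodes $z_1,z_2,\dots$ by increasing length. Put $\rho_j=\min\{|z_j|,1\}$, with $\rho_j=1$ for $j\ge n$. We write $\rho_j(i)$ when the given node is $Y_i$.

**Lemma 4.1.** *(a) Suppose that each $\varphi_i\in H^s$ is supported in a ball of radius $1$, and that at most $q$ of these functions are nonzero at any point. Then*
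$$\Big\|\sum_i\varphi_i\Big\|_h^2\le Cq\sum_i|\varphi_i|_s^2.$$
*(b) For every $k\ge0$, no point lies in more than $C_d(k+1)$ of the open balls $Y_i+B_{\rho_{k+1}(i)}$.*

*Proof.* (a) For each $(x,z)$, at most $(m+1)q$ of the numbers $\Delta_z^m\varphi_i(x)$ are nonzero. Apply the Cauchy–Schwarz inequality in (2.2) and in the $L^2$ norm. Then use (2.3) and (2.4).

(b) Cover $\mathbb R^d$ by $C_d$ cones with apex $x$ and angular diameter at most $\pi/3$. Suppose one cone contains $k+2$ centres whose balls contain $x$. Let $Y_i$ be the one farthest from $x$. The other $k+1$ centres lie within distance $|Y_i-x|<\rho_{k+1}(i)$ of $Y_i$, which is impossible. ∎

Fix $\chi\in C_c^\infty(B_1)$ with $\chi=1$ on $B_{1/2}$. Given $k\ge0$, let $l$ be the number of $j\le k$ with $\rho_j<1$, and put
$$p(x)=\prod_{j\le l}\Big(1-\frac{x\cdot z_j}{|z_j|^2}\Big).$$
Let $r>0$ satisfy $\rho_k\le r\le\rho_{k+1}$, where $\rho_0=0$. Then $p\,\chi(\cdot/r)$ equals $1$ at the origin and vanishes at every other node. The coefficients of $p(r\,\cdot)$ are at most $Cr^k/(\rho_1\cdots\rho_k)$. Therefore, for each fixed $\sigma\ge0$,
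$$|p\,\chi(\cdot/r)|_\sigma\le\frac{C\,r^{k+d/2-\sigma}}{\rho_1\cdots\rho_k}.\tag{4.1}$$

Until Section 4.4, assume $d\ge2$ and $\nu>1$, and take $k=\lceil\nu\rceil+1$ and $r=\rho_{k+1}$.

If $\rho_2<1$, let $w\le\rho_1$ be the distance from the origin to the line through $z_1$ and $z_2$. Otherwise put $w=0$. When $w>0$, there is an affine function with gradient of length $1/w$ that equals $1$ at the origin and vanishes on this line. It can replace the first two factors of $p$. The bound for the $s$-seminorm then becomes $Cr^{k-1-\nu}/(w\rho_3\cdots\rho_k)$.

Since $r\le1$ and $k-1\ge\nu$, the better of the two choices gives a function $\varphi_i$ for the node $Y_i$ with
$$\varphi_i(Y_j)=\delta_{ij},\qquad|\varphi_i|_s\le C/P_i,\qquad P_i:=\max\{\rho_1\rho_2,w\}\,\rho_3\cdots\rho_k .$$
By Lemma 4.1 and (2.1),
$$v^{\mathsf T}Q_nv\le\Big\|\sum_iv_i\varphi_i\Big\|_h^2\le C\sum_i\frac{v_i^2}{P_i^2}.\tag{4.2}$$

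The next lemma shows that a small value of $P_i$ is almost always due to a single close neighbour.

**Lemma 4.2.** *There is a function $\vartheta$ with $\vartheta(b)\to0$ as $b\downarrow0$ such that, for all $n$ and all $\tau,b\in(0,1)$,*
$$\mathbb P(P_1\le\tau)\le C\tau^d,\qquad\mathbb P(P_1\le\tau,\ \rho_2(1)\le b)\le\vartheta(b)\tau^d .$$

*Proof.* Split according to $l$. If $l=0$, then $P_1=1$. If $l=1$, then $P_1=\rho_1$ and $\rho_2=1$. This case contributes at most $C\tau^d$ to the first probability and nothing to the second.

Let $l\ge2$. The probability is at most $\|f\|_\infty^l$ times the volume of the relevant set of $(z_1,\dots,z_l)$. Fix $z_2,\dots,z_l$, and put $\tau'=\tau/(|z_3|\cdots|z_l|)$. The event requires $|z_1|\le\tau'/|z_2|$ and $w\le\tau'$. If $z_1^\perp$ is the component of $z_1$ orthogonal to $z_2$, then
$$w=\frac{|z_1^\perp|\,|z_2|}{|z_1-z_2|}\ge\frac{|z_1^\perp|}2 .$$
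Thus $z_1$ lies in a cylinder of volume at most $C(\tau')^d/|z_2|$. Integrating over $|z_2|\le\dots\le|z_l|<1$ gives the bound
$$C\tau^d\int_0^1x^{d-2}\big(\log(1/x)\big)^{l-2}dx,\qquad x=|z_2|.$$
The integral is finite because $d\ge2$. Restricting it to $x\le b$ gives $\vartheta(b)$. ∎

By (4.2) and the min–max principle, $N_n(t)\le\#\{i:P_i\le C\sqrt t\}$. Hence
$$\mathbb EN_n(t)\le Cnt^{d/2}\qquad\text{for all }n\text{ and }t>0.\tag{4.3}$$

To identify the constant, we introduce two local energies. For $R\ge2$ and $0<|y|<1$, impose the constraints
$$u(y)=|y|/2,\qquad u(0)=-|y|/2,\qquad u=0\text{ on }\xi\cap B_R .$$
Let $D_R(y,\xi)$ be the infimum of $|u|_s^2$ under these constraints, over $u\in H^s$ with support in $B_R$. Let $F_R(y,\xi)$ be the infimum of $|u|_{s,B_R}^2$ under the same constraints, over $u\in H^s(B_R)$. Put
$$\mathcal E_R^+(\theta,\xi)=\sup_{0<\delta\le1/R}D_R(\delta\theta,\xi),\qquad \mathcal E_R^-(\theta,\xi)=\inf_{0<\delta\le1/R}F_R(\delta\theta,\xi).$$
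Both depend only on $\theta$ and $\xi\cap B_R$, and both are invariant under joint rotations. Penalizing the finitely many constraints shows that $D_R$ and $F_R$ are Borel, so $\mathcal E_R^\pm$ are universally measurable.

For $b\in(0,1/2)$ and $\alpha\ge1$, define
$$W^\pm(\theta,\xi)=\min\big\{\alpha^2,\ 2\mathcal E_R^\pm(\theta,\xi)/g_\infty\big\}\,\mathbf 1\{\xi\cap B_b=\emptyset\}.$$
For $i<j$, write $y_{ij}=Y_j-Y_i$ and $\xi_{ij}=\{Y_q-Y_i:q\ne i,j\}$. Our pair counts are
$$M_n^\pm(t)=\#\big\{i<j:\ |y_{ij}|^2\le t\,W^\pm(y_{ij}/|y_{ij}|,\xi_{ij})\big\}.$$

**Lemma 4.3.** *Let $\varepsilon\in(0,1)$. Choose $b$ small enough, then $\alpha$ large enough, and then any $R\ge2$. For all large $n$ and small $t$, there is a random variable $Z\ge0$ with $\mathbb EZ\le\varepsilon nt^{d/2}$ such that*
$$M_n^-((1-\varepsilon)t)-Z\le N_n(t)\le M_n^+((1+\varepsilon)t)+Z .$$

*Proof.* We shall choose $\eta\in(0,1)$ depending only on $\varepsilon$ and $K$, and $L>4R$ depending also on $R$. Take $t$ so small that $\sqrt t<\eta$ and $\alpha\sqrt t<\min\{b/2,1/R\}$.

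Call a pair $i<j$ *close* if $|y_{ij}|\le\alpha\sqrt t$. Call a close pair *isolated* if $\xi_{ij}\cap B_b=\emptyset$. Call an isolated pair *good* if no other close pair has a point within distance $L$ of $Y_i$.

An isolated pair shares no point with another close pair. So an isolated pair that is not good lies near a disjoint close pair. The number $Z'$ of such pairs therefore satisfies
$$\mathbb EZ'\le Cn^4\,\frac{t^{d/2}}n\,\frac1n\,\frac{t^{d/2}}n=Cnt^d .$$

*The lower bound.* Let $G$ be the set of good pairs counted by $M_n^-((1-\varepsilon)t)$. Then $|G|\ge M_n^-((1-\varepsilon)t)-Z'$. Take
$$v=\sum_{\{i,j\}\in G}c_{ij}(e_j-e_i)/\sqrt2,$$
and let $u$ interpolate $v$. If $c_{ij}\neq0$, the function $|y_{ij}|\,u(Y_i+\cdot)/(\sqrt2c_{ij})$ is admissible for $F_R(y_{ij},\xi_{ij})$. Consequently,
$$|u|^2_{s,Y_i+B_R}\ge\frac{2c_{ij}^2\,\mathcal E_R^-}{|y_{ij}|^2}\ge\frac{g_\infty c_{ij}^2}{(1-\varepsilon)t}.$$
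These balls are disjoint, and only steps $|z|\le2R$ occur in their seminorms. Summing and applying (2.5), we obtain $\|u\|_h^2\ge|v|^2/t$. By (2.1) and the min–max principle, $N_n(t)\ge|G|$.

*The upper bound.* Call an index $i$ *bad* if it belongs to no good pair and $P_i\le\sqrt t/\eta$. Let $Z''$ be the number of bad indices. Let $V$ be the space of vectors $v$ such that

- $v_i=0$ for every bad $i$;
- $v_i=v_j$ for every good pair counted by $M_n^+((1+\varepsilon)t)$.

The codimension of $V$ is at most $M_n^+((1+\varepsilon)t)+Z''$. We show that $v^{\mathsf T}Q_nv<|v|^2/t$ for nonzero $v\in V$.

Consider a good pair that is not counted. Since $|y_{ij}|^2\le\alpha^2t$, the minimum in $W^+$ cannot equal $\alpha^2$. Hence there is a function $\psi_{ij}$, admissible for $D_R(y_{ij},\xi_{ij})$, with
$$|\psi_{ij}|_s^2<\frac{g_\infty|y_{ij}|^2}{2(1+\varepsilon)t}.$$
The vector $v$ is interpolated by $u_1+u_2+u_3$, where
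$$u_1=\sum_{\text{good, not counted}}\frac{v_j-v_i}{|y_{ij}|}\,\psi_{ij}(\cdot-Y_i),\qquad u_2=\sum_{\text{good}}\frac{v_i+v_j}2\,\chi\Big(\frac{\cdot-Y_i}b\Big),$$
and $u_3=\sum v_i\varphi_i$, the last sum being over indices that are neither bad nor in a good pair. Lemma 4.1 gives
$$\|u_2\|_h\le C_b|v|,\qquad\|u_3\|_h\le C_0\eta|v|/\sqrt t,$$
where $C_0$ depends only on $K$.

Let $S$ be the sum of the squared $s$-seminorms of the terms of $u_1$. Then $S\le g_\infty|v|^2/((1+\varepsilon)t)$. The supports of these terms are at least $L-2R$ apart, so (2.3) gives $\|u_1\|_{L^2}^2\le CR^{2s}S$. When $|z|<(L-2R)/m$, at most one term contributes to $\Delta_z^mu_1(x)$. Bounding the other steps by the $L^2$ norm, we get
$$|u_1|_s^2\le S+C(L-2R)^{-2s}R^{2s}S .$$
Choose $L$ large. By (2.4), for small $h$,
$$\|u_1\|_h^2\le(1+\varepsilon/2)S/g_\infty\le\beta^2|v|^2/t,\qquad\beta^2:=\frac{1+\varepsilon/2}{1+\varepsilon}<1 .$$
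Choose $\eta$ with $C_0\eta<(1-\beta)/2$. For small $t$ we then have $\|u_1+u_2+u_3\|_h<|v|/\sqrt t$, as required.

*The error.* By Lemma 4.2, the expected number of bad indices with $\rho_2\le2b$ is at most $\vartheta(2b)\eta^{-d}nt^{d/2}$. Choose $b$ so that $\vartheta(2b)\eta^{-d}\le\varepsilon/2$, and take $\alpha\ge\eta^{-1}(2b)^{1-k}$.

If $i$ is bad and $\rho_2(i)>2b$, then $P_i\ge\rho_1(i)(2b)^{k-1}$, so $\rho_1(i)\le\alpha\sqrt t$. Thus $i$ and its nearest neighbour form an isolated pair that is not good. There are at most $2Z'$ such indices. For small $t$, the variable $Z=Z'+Z''$ therefore has the stated mean. ∎

The asymptotic mean of the pair counts involves the constants
$$\gamma^\pm=\frac{|B_1|}2\int f(x)^2\,\mathbb E\big[W^\pm(e_1,\Pi_{f(x)})^{d/2}\big]dx .$$

**Proposition 4.4.** *We have $0<\gamma<\infty$. For every $\varepsilon\in(0,1)$, the parameters $b,\alpha,R$ can be chosen so that $|\gamma^+-\gamma|\le\varepsilon$ and, for every sequence $t_n\to0$,*
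$$\limsup_{n\to\infty}\mu_n^{-1}\,\mathbb E|N_n(t_n)-M_n^+(t_n)|\le C\varepsilon .$$
*Here $C$ depends only on $d$ and $\gamma$.*

*Proof.* By Lemma 5.2 and dominated convergence, as $R\to\infty$ both $\gamma^+$ and $\gamma^-$ tend to
$$\gamma(b,\alpha)=\frac{|B_1|}2\int f(x)^2\,\mathbb E\Big[\min\{\alpha^2,2\mathcal E(e_1,\Pi_{f(x)})/g_\infty\}^{d/2};\ \Pi_{f(x)}\cap B_b=\emptyset\Big]dx .$$
By monotone convergence and scaling, $\gamma(b,\alpha)$ increases to $\gamma$ as $b\downarrow0$ and $\alpha\uparrow\infty$.

Lemma 5.3 gives $\mathbb EM_n^\pm(xt_n)/\mu_n\to\gamma^\pm x^{d/2}$. Combining the lower bound of Lemma 4.3, for $\varepsilon=1/2$, with (4.3) bounds $\gamma^-$ uniformly over admissible parameters. Hence $\gamma<\infty$. Positivity follows from Lemma 5.2.

Now choose admissible parameters with $|\gamma^\pm-\gamma|\le\varepsilon$. Put $U=M_n^+((1+\varepsilon)t_n)+Z$. This variable dominates both $N_n(t_n)$ and $M_n^+(t_n)$, so
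$$\mathbb E|N_n(t_n)-M_n^+(t_n)|\le2\,\mathbb EU-\mathbb EN_n(t_n)-\mathbb EM_n^+(t_n).$$
By Lemmas 4.3 and 5.3, each of the three expectations on the right is $(\gamma+O(\varepsilon)+o(1))\mu_n$. ∎

In the next three proofs we fix $\varepsilon$, choose the parameters as in Proposition 4.4, and write $M_n=M_n^+$.

### 4.1. Proof of Theorem 3.1

Take $t_n=n^{-2/d}$, so that $\mu_n=1$, and fix $0=x_0<x_1<\dots<x_q$. By Lemma 5.3 and the method of moments, the increments $M_n(x_lt_n)-M_n(x_{l-1}t_n)$ converge jointly to independent Poisson variables with means $\gamma^+(x_l^{d/2}-x_{l-1}^{d/2})$.

By Proposition 4.4, the probability that $N_n(x_lt_n)\ne M_n(x_lt_n)$ for some $l$ has upper limit at most $C\varepsilon\sum_lx_l^{d/2}$. Letting $\varepsilon\to0$ gives joint convergence of the eigenvalue counts on intervals. This proves convergence of the point process and the limit law for $\lambda_{1,n}$.

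The nonzero spectrum of $\mathbf K_n/n$ is that of the operator $n^{-1}\sum_iK(\cdot-X_i)\otimes K(\cdot-X_i)$ on the reproducing kernel Hilbert space. The summands have Hilbert–Schmidt norm $K(0)$. The law of large numbers in Hilbert space gives $\lambda_{n,n}/n\to\Lambda$ almost surely, and the last assertion follows. ∎

### 4.2. Proof of Theorem 3.2

Write $M=M_n(t_n)$. Lemma 5.3 gives
$$\mathbb EM/\mu_n\to\gamma^+,\qquad\mathbb E[M(M-1)]/\mu_n^2\to(\gamma^+)^2.$$
Since $\mu_n\to\infty$, it follows that $M/\mu_n\to\gamma^+$ in $L^2$. Apply Proposition 4.4 and let $\varepsilon\to0$. ∎

### 4.3. Proof of Theorem 3.3

Here $t_n\to0$ automatically. Write $M=M_n(t_n)$. Lemma 5.3 gives $\mathbb EM=(\gamma^++o(1))\mu_n$ and $\mathbb E[M(M-1)]=O(\mu_n^2)$. Therefore
$$\mathbb P(M=1)=(\gamma^++o(1))\mu_n,\qquad\mathbb P(M\ge2)=o(\mu_n).$$
By Proposition 4.4, $\limsup\mu_n^{-1}\mathbb P(N_n(t_n)\ne M)\le C\varepsilon$. Let $\varepsilon\to0$. The final bound in the theorem is (4.3) with $t=xn^{-2/d}$. ∎

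### 4.4. Proof of Theorem 3.4

The minimum norm formula (2.1) holds for any kernel. Equivalent norms therefore give matrices that lie between constant multiples of each other as quadratic forms. So we may take $K$ to be the Matérn kernel. In view of Theorem 3.1, we may also assume $\nu\le1$ or $d=1$. Put $k=\lfloor\nu\rfloor$.

*The lower bound.* If $\nu\notin\mathbb N$, then (4.1) with $r=\rho_{k+1}$ gives a Lagrange function with $s$-seminorm at most $C/S$, where
$$S=\rho_1\cdots\rho_k\,\rho_{k+1}^{\nu-k}.$$

If $\nu=k$, consider $\phi_j=p\,\chi(2^j\cdot/\rho_{k+1})$ for $0\le j<J$, where $J=1+\lfloor\log_2(\rho_{k+1}/\rho_k)\rfloor$. For $j\le j'$, (4.1) gives
$$|\langle\phi_j,\phi_{j'}\rangle_s|\le|\phi_j|_{s+1/2}\,|\phi_{j'}|_{s-1/2}\le\frac{C\,2^{-(j'-j)/2}}{(\rho_1\cdots\rho_k)^2}.$$
Their average is thus a Lagrange function with $s$-seminorm at most $C/S$, where now
$$S=\rho_1\cdots\rho_k\sqrt{\log(e\rho_{k+1}/\rho_k)} .$$
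In both cases Lemma 4.1 yields $\lambda_{\min}(A_n)\ge c\min_iS_i^2$.

The law of $(\rho_1,\dots,\rho_{k+1})$ is dominated by a constant times $\prod_j(\rho_j^{d-1}d\rho_j+\delta_1)$, restricted to ordered vectors in $(0,1]^{k+1}$. Write $\mathsf L=\log(1/\tau)$. We claim that $\mathbb P(S\le\tau)\le CT(\tau)$ for small $\tau$, where
$$T(\tau)=\begin{cases}\tau^{d/\nu},&\nu<1,\\ \tau^d\mathsf L^{-d/2},&\nu=1,\\ \tau\mathsf L^{k-1},&d=1,\ 1\le k<\nu,\\ \tau\mathsf L^{k-3/2},&d=1,\ \nu=k\ge2.\end{cases}$$

The first case is immediate. In the second, $S\le\tau$ forces $\rho_1\le\tau$. If also $\rho_2\ge\sqrt\tau$, then $\rho_1\le C\tau\mathsf L^{-1/2}$. The remaining event has probability $O(\tau^{3d/2})$.

In the last two cases, discard the event $\rho_2\le\tau$, which has probability $O(\tau^2)$, and integrate over $\rho_1$ first.

- For $\nu>k$, each of $\rho_2,\dots,\rho_k$ contributes a factor $O(\mathsf L)$, and $\rho_{k+1}^{k-\nu}$ is integrable.
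- For $\nu=k$, the variables $\rho_2,\dots,\rho_{k-1}$ contribute $O(\mathsf L^{k-2})$, and $\rho_k$ contributes $O(\mathsf L^{1/2})$ uniformly in $\rho_{k+1}$.

This proves the claim.

If $nT(\tau_n)=1$, then $n^{-2\nu/d}\tau_n^2\asymp\ell_n$. A union bound gives $\mathbb P(\min_iS_i\le x\tau_n)\le CnT(x\tau_n)$. The right side tends to zero on letting $n\to\infty$ and then $x\to0$. Hence $\ell_n/\lambda_{1,n}$ is tight.

*The upper bound.* Thin the sample to uniform points in the ball on which $f$ is bounded below. With probability tending to one, these contain a Poisson sample with mean proportional to $n$. In the coordinates $Y$, we thus have at least $cn$ disjoint cubes of side $1$ carrying independent Poisson processes of a fixed intensity.

Let $\nu\le1$. With probability at least $1-e^{-cx^d}-o(1)$, two of the $X_i$ differ by a vector $z$ with $|z|\le xn^{-2/d}$. Then $\lambda_{1,n}\le K(0)-K(z)$. This is $O(|z|^{2\nu})$ for $\nu<1$, and $O(|z|^2\log(1/|z|))$ for $\nu=1$, as required.

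Let $d=1$ and $\nu>1$. With probability at least $c\tau\mathsf L^{k-1}$, a given unit interval contains points $y_0,\dots,y_{k+1}$ such that
$$\prod_{j=1}^k|y_j-y_0|\le\tau,\qquad|y_{k+1}-y_0|\ge1/4 .$$
Take $\tau=xn^{-1}(\log n)^{1-k}$. Some interval then contains such points with probability at least $1-e^{-cx}-o(1)$.

Put $q=k+1$ if $\nu>k$, and $q=k$ if $\nu=k$. Let $v$ be the coefficient vector of the divided difference on $y_0,\dots,y_q$, and let $D$ be the diameter of these points. Then
$$|v|\ge|v_0|=\prod_{j=1}^q|y_j-y_0|^{-1}\ge1/\tau.$$
The divided difference equals $1/q!$ times the integral of the $q$th derivative against a B-spline. This B-spline is a unimodal probability density bounded by $q/D$ [6], so its characteristic function is at most $C\min\{1,(D|\omega|)^{-1}\}$ in modulus. Hence
$$v^{\mathsf T}A_nv\le C\int|\omega|^{2q}\min\{1,(D|\omega|)^{-2}\}\,(h^2+\omega^2)^{-\nu-1/2}d\omega .$$

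For $\nu>k$ we have $D\ge1/4$, and the integral is bounded. For $\nu=k$ it is $O(\log(e/(hD)))$. This is $O(\log n)$, because with probability tending to one all the $Y_i$ are at least $n^{-2}$ apart. Thus $\lambda_{\min}(A_n)\le C\tau^2$ in the first case, and $\lambda_{\min}(A_n)\le C\tau^2\log n$ in the second. Both give $\lambda_{1,n}\le Cx^2\ell_n$. ∎

## 5. Appendix

The first lemma is a qualitative form of the sampling inequalities in [13].

**Lemma 5.1.** *There are $\varepsilon_0>0$ and $C$ with the following property. If $u\in H^s(B_R)$ and every point of $B_R$ is within distance $\varepsilon_0R$ of a zero of $u$, then*
$$\|u(R\,\cdot)\|_{H^s(B_1)}\le CR^\nu|u|_{s,B_R}.$$

*Proof.* By scaling, take $R=1$. If the assertion fails, there are functions $u_j$ of unit norm, with $1/j$-dense zeros, such that $|u_j|_{s,B_1}\to0$. A subsequence converges uniformly, and its limit must vanish. Then $\|u_j\|_{L^2(B_1)}+|u_j|_{s,B_1}\to0$ along this subsequence, contradicting the equivalence of norms. ∎

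The second lemma shows that the two local energies have a common limit.

**Lemma 5.2.** *Let $\nu>1$, $\lambda>0$ and $\xi=\Pi_\lambda$. Almost surely, $\mathcal E(\theta,\xi)>0$ and*
$$\lim_{R\to\infty}\mathcal E_R^+(\theta,\xi)=\lim_{R\to\infty}\mathcal E_R^-(\theta,\xi)=\mathcal E(\theta,\xi).$$

*Proof.* By the Borel–Cantelli lemma, $\xi\cap B_R$ is $\varepsilon_0R$-dense in $B_R$ for all large $R$. Lemma 5.1 and the embedding in $C^1$ then bound $|\partial_\theta u(0)|$ by $C_R|u|_s$ whenever $u$ vanishes on $\xi$. This proves positivity.

As $R$ grows, $\mathcal E_R^+$ decreases and $\mathcal E_R^-$ increases. Also $\mathcal E_R^-\le\mathcal E_R^+$. Denote their limits by $E^+$ and $E^-$. It suffices to show that $E^+\le\mathcal E\le E^-$.

Let $u$ be admissible for $\mathcal E$. Choose a smooth, compactly supported $\psi$ that equals $1$ near the origin and vanishes on $\xi$. For large $R$ and $\delta\le1/R$, the function
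$$\frac{\delta}{u(\delta\theta)}\,u-\frac\delta2\,\psi$$
is admissible for $D_R(\delta\theta,\xi)$. It tends to $u$ in $H^s$ as $\delta\to0$. Hence $E^+\le\mathcal E$.

Next choose $R_j\to\infty$, $\delta_j\le1/R_j$, and functions $u_j$ admissible for $F_{R_j}(\delta_j\theta,\xi)$, such that $|u_j|^2_{s,B_{R_j}}\to E^-$. By Lemma 5.1, the sequence is bounded in $H^s$ on each fixed ball. A subsequence converges locally in $C^1$ to some $u\in H^s_{\rm loc}$. This function vanishes on $\xi\cup\{0\}$ and has $\partial_\theta u(0)=1$. Fatou's lemma gives $|u|_s^2\le E^-$.

The functions $\chi(\cdot/R)u$ are admissible for $\mathcal E$. By scaling and Lemma 5.1, for large $R$,
$$|\chi(\cdot/R)u|_s\le CR^{-\nu}\|u(R\,\cdot)\|_{H^s(B_1)}\le C|u|_s .$$
Their images under the map $\phi\mapsto|z|^{-d/2-s}\Delta_z^m\phi(x)$ are thus bounded in $L^2(dx\,dz)$. These images converge pointwise, and hence weakly, to the image of $u$. By Mazur's lemma, suitable finite convex combinations converge strongly. Such combinations are still admissible, so $\mathcal E\le|u|_s^2\le E^-$. ∎

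The last lemma computes the factorial moments of the pair counts. Write $(M)_r=M(M-1)\cdots(M-r+1)$.

**Lemma 5.3.** *Fix $b,\alpha,R$ and a sign $\pm$. Let $t_n\to0$ and $0=x_0<x_1<\dots<x_q$. For nonnegative integers $r_1,\dots,r_q$ with sum $r$,*
$$\mu_n^{-r}\,\mathbb E\prod_{l=1}^q\big(M_n^\pm(x_lt_n)-M_n^\pm(x_{l-1}t_n)\big)_{r_l}\ \longrightarrow\ \prod_{l=1}^q\big(\gamma^\pm(x_l^{d/2}-x_{l-1}^{d/2})\big)^{r_l}.$$

*Proof.* For large $n$, the indicator in $W^\pm$ makes the counted pairs disjoint. There are $(n)_{2r}/2^r$ ordered $r$-tuples of disjoint pairs, and all contribute equally. Assign to the $j$th pair its interval $(x_{l(j)-1},x_{l(j)}]$, and substitute
$$X_{2j-1}=a_j,\qquad X_{2j}=a_j+h\sqrt{t_n}\,z_j.$$
The expectation becomes
$$\frac{(n)_{2r}}{2^r}\Big(\frac{t_n^{d/2}}n\Big)^r\iint\pi_n(\mathbf a,\mathbf z)\prod_{j=1}^rf(a_j)\,f(a_j+h\sqrt{t_n}z_j)\,d\mathbf z\,d\mathbf a .$$
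Here $\pi_n$ is the conditional probability that
$$x_{l(j)-1}W_j<|z_j|^2\le x_{l(j)}W_j\qquad\text{for every }j,$$
where $W_j$ is the value of $W^\pm$ for the $j$th pair. It vanishes unless all $|z_j|\le\alpha\sqrt{x_q}$. The prefactor is asymptotic to $(\mu_n/2)^r$.

For almost every $\mathbf a$, the $a_j$ are distinct Lebesgue points of $f$. The balls $a_j/h+B_R$ are then eventually disjoint, and each contains only its own pair among the first $2r$ points. The remaining sample in these balls, recentred, converges in total variation to independent Poisson processes of intensities $f(a_j)$. Also $f(a_j+h\sqrt{t_n}\,\cdot)\to f(a_j)$ in $L^1_{\rm loc}$.

By rotation invariance, the limiting integral over $z_j$ equals
$$f(a_j)^2\,|B_1|\,\big(x_{l(j)}^{d/2}-x_{l(j)-1}^{d/2}\big)\,\mathbb E\big[W^\pm(e_1,\Pi_{f(a_j)})^{d/2}\big].$$
The integral over $\mathbf z$ is bounded by $C\prod_jf(a_j)$. Dominated convergence in $\mathbf a$ completes the proof. ∎
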